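\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\TR}{TR}
\newcommand{\F}{\mathbb F}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\B}{\mathcal B}

\begin{document}

\title[A minimal simple Lie algebra is three-dimensional]
{A minimal simple Lie algebra over an algebraically closed field is three-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

In 1968 J.~Thompson \cite{Th} determined the minimal simple groups, that is, the
finite simple groups all of whose proper subgroups are solvable. Which
finite-dimensional simple Lie algebras are minimal in the same sense? Over an
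algebraically closed field of characteristic zero the only one is $sl_2$. In
characteristic $p>3$ the same answer goes back to Schue \cite{Sch} (see
\cite[Lemma 2.5]{GKPS}, and also \cite{V}). In characteristics $2$ and $3$, where
the simple Lie algebras are not classified, the question has, as far as we know,
remained open. We answer it here for all $p$.

\begin{theorem}
Over an algebraically closed field of any characteristic, a finite-dimensional
simple Lie algebra all of whose proper subalgebras are solvable is
three-dimensional.
\end{theorem}

Over such a field $K$ there is just one three-dimensional simple algebra, which we
denote by $S$. It is $sl_2$ if $p\ne2$, and is given by $[e_1,e_2]=e_3$,
$[e_2,e_3]=e_1$, $[e_3,e_1]=e_2$ if $p=2$. The theorem makes $S$ the only
obstruction to solvability.

\begin{corollary}\label{cor-1}
A finite-dimensional Lie algebra over $K$ is non-solvable if and only if $S$ is a
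quotient of one of its subalgebras.
\end{corollary}

The theorem will be deduced from two propositions with weaker hypotheses. From now
on $p>0$, $L$ is a finite-dimensional simple Lie algebra over $K$, and $G$ is its
$p$-envelope in $\Der L$. The absolute toral rank $\TR(L)$ is the greatest dimension
of a torus in $G$. If $L=\bigoplus L_\alpha$ is the root decomposition relative to a
torus, the subalgebras $\sum_{i,j\in\F_p}L_{i\alpha+j\beta}$ are called
\emph{$2$-sections}. By $\B_p$ we denote the Block algebra with basis $e_\alpha$,
$0\ne\alpha\in\F_p^2$, and multiplication
$[e_\alpha,e_\beta]=\langle\alpha,\beta\rangle e_{\alpha+\beta}$, where
$\langle\,\cdot\,,\cdot\,\rangle$ is a nondegenerate alternating form. Note that
$\B_2=S$.

\begin{proposition}\label{prop-1}
Relative to any maximal torus of $G$, some $2$-section of $L$ is not solvable.
\end{proposition}

\begin{proposition}\label{prop-2}
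Suppose that $\TR(L)\ge2$ and that the centralizer in $L$ of every nonzero toral
element of $G$ is solvable. Then $\TR(L)=2$, and either $L\simeq\B_p$, or $p=2$ and
$L$ contains $S$.
\end{proposition}

Proposition \ref{prop-1} also proves a conjecture of Grishkov, Guzzo, Rasskazova and
Zusmanovich \cite[\S7, Conjecture 3(a)]{GGRZ}: in characteristic $2$, a simple
algebra of dimension $>3$ with a thin decomposition has a proper simple graded
subalgebra. A thin decomposition is a root decomposition, relative to a torus in the
$2$-envelope, into one-dimensional spaces indexed by the nonzero vectors of $\F_2^n$.

\begin{corollary}\label{cor-2}
In any thin decomposition of a simple Lie algebra over any field of characteristic
$2$, some three root spaces span a simple subalgebra.
\end{corollary}

For $p>3$ the ground covered by Proposition \ref{prop-2} belongs to the
classification theory (see \cite{PS}, and \cite{St} for algebras with solvable
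$1$-sections). For $p=2$, a classification of the simple algebras of absolute toral
rank $2$ has been announced by Grishkov and Premet; see \cite{GZ}, where one case of
it is treated. We use none of this. The only classification result we need is the
following one, due to Wilson \cite{W} for $p>7$, to Premet \cite{P} for $p>3$, and
to Skryabin \cite{Sk} for $p=2,3$.

\smallskip
\noindent(R) \emph{If $\TR(L)=1$, then $p>2$. For $p>3$, $L$ is $sl_2$, the Witt
algebra $W_1(1)$ or the Hamiltonian algebra $H_2(1)^{(2)}$. For $p=3$, $L$ is $sl_2$
or $psl_3$.}
\smallskip

Our approach has a parallel in Zusmanovich's note \cite{Z} on sums of two nilpotent
subalgebras. There the minimality of a counterexample supplies solvable subalgebras,
and the low-degree terms of a filtered deformation are shown to vanish because they
would have both zero and nonzero weight relative to a torus. In Lemma \ref{lemma-5}
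we apply a similar argument to the $p$-map instead of the multiplication. The changes of
torus in Lemma \ref{lemma-7} are instances of Winter's toral switching \cite{Wi}.

We begin by fixing notation and recalling some standard facts (cf.\ \cite{SF}).
Elements of $G$ are viewed as operators on $L$, and $u_s\in G$ is the semisimple
part of $u\in G$. A subspace is called \emph{nil} if it consists of nilpotent
operators. By the Engel--Jacobson theorem, the span of a set of nilpotent operators
closed under commutation is nil; in particular, a sum of nil ideals is nil. We have
$[G,G]\subseteq L$, and $G$ is spanned by the powers $b^{p^j}$, $j\ge0$, of the
elements of any basis of $L$.

Let $T$ be a maximal torus of $G$, and let $\h$ be its centralizer in $G$. Then $\h$
is nilpotent and $h_s\in T$ for all $h\in\h$. Let $\Gamma$ be the $\F_p$-space of
linear forms on $T$ that take values in $\F_p$ on toral elements. We have
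$$
L=H\oplus\bigoplus_{0\ne\alpha\in\Gamma}L_\alpha,\qquad
G=\h\oplus\bigoplus_{0\ne\alpha\in\Gamma}L_\alpha,\qquad H=L_0=L\cap\h .
$$
A \emph{root} is an $\alpha\ne0$ with $L_\alpha\ne0$; the roots span $\Gamma$. For
$h\in\h$ put $\alpha(h)=\alpha(h_s)$. This is the only eigenvalue of $h$ on
$L_\alpha$.

If $0\ne t\in T$ and $L^*=\sum_{\delta(t)\ne0}L_\delta$, then $L^*+[L^*,L^*]$ is a
nonzero ideal, so it equals $L$. Hence
\begin{equation}\label{eq-gen}
L_\gamma=\sum_{\delta(t)\ne0}[L_\delta,L_{\gamma-\delta}]\qquad
\text{whenever }\gamma(t)=0 .
\end{equation}
This includes the case $\gamma=0$.

Let $\n$ be the largest nil ideal of $\h$. If $h\in\h$ and $[\h,h]\subseteq\n$, then
$K(h-h_s)+\n$ is a nil ideal. Therefore
\begin{equation}\label{eq-n}
[\h,h]\subseteq\n\quad\text{implies}\quad h-h_s\in\n .
\end{equation}
In particular, $\n$ is closed under $p$-th powers. Since $[\h,\h]\subseteq H$, it
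also follows that if $H$ is nil, then $H\subseteq\n$ and $\h=T\oplus\n$.

For $0\ne\alpha\in\Gamma$, let $\h_\alpha$ be the restricted subalgebra generated by
the spaces $[L_{i\alpha},L_{-i\alpha}]$ and the elements $x^p$, $x\in L_{i\alpha}$,
where $i\in\F_p^*$. It is an ideal of $\h$, because
$[x^p,\h]\subseteq[L_{i\alpha},L_{-i\alpha}]$. The sum of all the $\h_\alpha$ is a
restricted ideal containing $H$, by \eqref{eq-gen}, and the $p$-th powers of all
root vectors. So $\h=\sum\h_\alpha$. The semisimple parts of the elements of
$\h_\alpha$ form the subtorus $T_\alpha=T\cap\h_\alpha$.

For nonzero $\alpha,\beta\in\Gamma$ we write $\alpha\to\beta$ if
$\beta(T_\alpha)\ne0$. This relation depends only on the lines $\F_p\alpha$ and
$\F_p\beta$. A \emph{cycle of length $k$} is a sequence
$\alpha_1\to\dots\to\alpha_k\to\alpha_1$.

\begin{lemma}\label{lemma-1}
If $\alpha\to\beta\to\alpha$ (possibly with $\alpha=\beta$), then
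$\sum_{i,j}L_{i\alpha+j\beta}$ is not solvable.
\end{lemma}

\begin{proof}
Let $P\ne0$ be the subalgebra generated by the $L_{i\alpha}$ and $L_{i\beta}$,
$i\ne0$. The restricted subalgebra generated by $P$ contains $T_\alpha$ and
$T_\beta$, and maps $P$ into $[P,P]$. Hence
$L_{i\beta}=[T_\alpha,L_{i\beta}]\subseteq[P,P]$, and likewise
$L_{i\alpha}\subseteq[P,P]$. So $P=[P,P]$.
\end{proof}

\begin{lemma}\label{lemma-2}
If there are no cycles of length $1$ or $2$, then $H$ is nil.
\end{lemma}

\begin{proof}
Suppose that $h\in H$ is not nilpotent. By \eqref{eq-gen} with $t=h_s$, $H$ is the
sum of the ideals $[L_\beta,L_{-\beta}]$ with $\beta(h)\ne0$. One of them is not
nil. Fix this $\beta$, and choose $0\ne t\in T_\beta$.

By \eqref{eq-gen} again, $H$ is the sum of the ideals $[L_\delta,L_{-\delta}]$ with
$\delta(t)\ne0$. For each such $\delta$ we have $\beta\to\delta$, so
$\delta\not\to\beta$, and $[L_\delta,L_{-\delta}]$ acts nilpotently on $L_\beta$.
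Then $H$ acts nilpotently on $L_\beta\ne0$, contrary to $\beta(h)\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-1}]
Suppose that all $2$-sections are solvable. By Lemmas \ref{lemma-1} and
\ref{lemma-2}, there are no cycles of length $\le2$, $H\subseteq\n$, and
$\h=T\oplus\n$. The kernel of any $\beta\in\Gamma$ on $\h$ is then a restricted
subalgebra containing $H$. So $\alpha\to\beta$ means that $\beta(x^p)\ne0$ for some
$x\in L_{i\alpha}$, $i\ne0$.

If $\beta$ is a root, then $\h=\sum\h_\alpha$ does not act nilpotently on $L_\beta$,
so $\alpha\to\beta$ for some root $\alpha$. Therefore cycles exist. Let
$\alpha_1\to\dots\to\alpha_k\to\alpha_1$ be a shortest one; here $k\ge3$, and
indices are taken modulo $k$. Replacing the $\alpha_i$ by multiples, we find
$x_i\in L_{\alpha_i}$ with $c_i=\alpha_{i+1}(x_i^p)\ne0$. As the cycle is shortest,
$\alpha_i\to\alpha_j$ only for $j=i+1$. Thus
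\begin{equation}\label{eq-mu}
\mu(x_i^p)=c_im_{i+1}\qquad\text{for }\mu=\sum_j m_j\alpha_j,\ m_j\in\F_p .
\end{equation}
In particular, the $\alpha_i$ are linearly independent. Let $\Gamma_0$ be their
span, and put $Q=\sum_{\mu\in\Gamma_0}L_\mu$.

Let $\mu=\sum m_j\alpha_j$ be nonzero and not proportional to any $\alpha_i$. We
claim that $\mu\not\to\alpha_j$ for all $j$. Suppose that $\mu\to\alpha_j$, and take
the least $r\ge1$ with $m_{j+r}\ne0$. By \eqref{eq-mu} there is a cycle
$$
\mu\to\alpha_j\to\dots\to\alpha_{j+r-1}\to\mu
$$
of length $r+1$, so $r\ge k-1$. Hence $\mu=a\alpha_{j-1}+b\alpha_j$, and $ab\ne0$.
Since $b\ne0$, we have $\alpha_{j-1}\to\mu$. Since $\mu(T_\mu)=0$ and
$\alpha_j(T_\mu)\ne0$, we have $\mu\to\alpha_{j-1}$. This is a cycle of length $2$,
which proves the claim. Consequently, for such $\mu$ every element of $L_\mu$ acts
nilpotently on $Q$.

Choose a toral $t\in T$ with $\alpha_i(t)=1$ for all $i$, and let $Q^0$ and $Q^1$ be
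the eigenspaces of $t$ in $Q$ with eigenvalues $0$ and $1$. A nonzero $\mu$ with
$\mu(t)=0$ is not proportional to any $\alpha_i$. By the Engel--Jacobson theorem,
the subalgebra $N=\n+Q^0$ acts nilpotently on $Q$. It is normalized by $T$.

Now choose $a_1,\dots,a_k\in K$ so that the elements $a_i^pc_i$ are linearly
independent over $\F_p$, and put $u=\sum a_ix_i\in Q^1$. By Jacobson's formula,
$u^p-\sum a_i^px_i^p$ is a sum of commutators of length $p$ in elements of $Q^1$, so
it lies in $Q^0$. Therefore
$$
u^p\in t'+N,\qquad t'=\sum a_i^p(x_i^p)_s\in T .
$$
On the factors of the chain $Q^1\supseteq NQ^1\supseteq N^2Q^1\supseteq\dots$, which
reaches zero, $u^p$ acts as $t'$. So each eigenvalue of $u^p$ on $Q^1$ has the form
$\mu(t')=\sum a_i^pc_im_{i+1}$ with $\mu(t)=1$, and none of these is zero. But $u^p$
annihilates the nonzero element $u\in Q^1$, a contradiction.
\end{proof}

We pass to Proposition \ref{prop-2}, whose hypotheses will be in force in Lemmas
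\ref{lemma-3}--\ref{lemma-7}. If $\dim T\ge3$, every $2$-section is centralized by a
nonzero toral element of $T$, which contradicts Proposition \ref{prop-1}. So
$\TR(L)=2$.

Let $T$ be any two-dimensional torus in $G$. Fix a nondegenerate alternating form on
$\Gamma$, and define toral elements $t_\alpha\in T$ by
$\beta(t_\alpha)=\langle\alpha,\beta\rangle$. They depend linearly on $\alpha$. For
$\alpha\ne0$, the centralizer $\sum_iL_{i\alpha}$ of $t_\alpha$ is solvable, so Lemma
\ref{lemma-1} gives $\alpha(T_\alpha)=0$, that is,
\begin{equation}\label{eq-Ta}
T_\alpha\subseteq Kt_\alpha .
\end{equation}
Below, ``independent'' means linearly independent over $\F_p$.

\begin{lemma}\label{lemma-3}
Let $R_\alpha\subseteq L_\alpha$, $\alpha\ne0$, be subspaces such that
$[R_\alpha,L_\beta]\subseteq R_{\alpha+\beta}$ for all independent $\alpha,\beta$.
Then either $R_\alpha=0$ for all $\alpha$, or $R_\alpha=L_\alpha$ for all $\alpha$.
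\end{lemma}

\begin{proof}
Put $R_0=\sum_{\alpha\ne0}[R_\alpha,L_{-\alpha}]$. It suffices to show that
$R=\bigoplus_{\gamma\in\Gamma}R_\gamma$ is an ideal. Fix $\alpha\ne0$. Let
$\beta\in\F_p\alpha$, $\alpha+\beta\ne0$. For $\delta\notin\F_p\alpha$ we have
$$
[R_\alpha,[L_\delta,L_{\beta-\delta}]]\subseteq
[R_{\alpha+\delta},L_{\beta-\delta}]+[R_{\alpha+\beta-\delta},L_\delta]
\subseteq R_{\alpha+\beta}.
$$
By \eqref{eq-gen} with $t=t_\alpha$, $[R_\alpha,L_\beta]\subseteq R_{\alpha+\beta}$.
Thus $[R_\alpha,L]\subseteq R$ for all $\alpha\ne0$.

Next let $h\in[R_\alpha,L_{-\alpha}]$. For $\delta\notin\F_p\alpha$,
$$
[h,L_\delta]\subseteq[R_{\alpha+\delta},L_{-\alpha}]+[R_\alpha,L_{\delta-\alpha}]
\subseteq R_\delta .
$$
By the previous paragraph, $h$ also maps commutators of two such spaces $L_\delta$
into $R$. Hence $[h,L]\subseteq R$, by \eqref{eq-gen}.
\end{proof}

For independent $\alpha$ and $\beta$, the ideal $\h_\alpha\cap\h_\beta$ is nil by
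\eqref{eq-Ta}, so $[\h_\alpha,\h_\beta]\subseteq\n$. By \eqref{eq-gen},
$H\subseteq\sum_{\beta\notin\F_p\alpha}\h_\beta$ for every $\alpha\ne0$. Therefore
$[\h,H]\subseteq\n$, and \eqref{eq-n} gives $H\subseteq T\oplus\n$. We can thus
define a bilinear form on each $L_\alpha\times L_{-\alpha}$, $\alpha\ne0$, by
$$
[x,x']\in(x,x')\,t_\alpha+\n,\qquad x\in L_\alpha,\ x'\in L_{-\alpha}.
$$
Since $t_{-\alpha}=-t_\alpha$, we have $(x,x')=(x',x)$. We call this \emph{the form
of $T$}.

\begin{lemma}\label{lemma-4}
Let $\alpha$ and $\beta$ be independent.
\begin{enumerate}
\item[(i)] $([x,y],z)=(x,[y,z])$ for $x\in L_\alpha$, $y\in L_\beta$,
$z\in L_{-\alpha-\beta}$.
\item[(ii)] $([[x,x'],y],y')=([[y,y'],x],x')$ for $x\in L_\alpha$,
$x'\in L_{-\alpha}$, $y\in L_\beta$, $y'\in L_{-\beta}$.
\item[(iii)] The form of $T$ is either zero, or nondegenerate on every
$L_\gamma\times L_{-\gamma}$, $\gamma\ne0$.
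\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Jacobi identity gives
$$
(x,[y,z])\,t_\alpha+(y,[z,x])\,t_\beta-(z,[x,y])(t_\alpha+t_\beta)=0 ,
$$
so the three coefficients are equal.

(ii) By the Jacobi identity and (i), the left-hand side equals
$$
([x,y],[x',y'])-([x',y],[x,y']).
$$
This expression does not change when $x,x'$ are exchanged with $y,y'$.

(iii) By (i), the radicals $R_\gamma=\{x\in L_\gamma\mid(x,L_{-\gamma})=0\}$ satisfy
the hypothesis of Lemma \ref{lemma-3}.
\end{proof}

Suppose first that the form of $T$ is zero. Then $H\subseteq\n$ and $\h=T\oplus\n$.
Let $\pi:G\to T$ be the projection with kernel $\n+L$. As $\pi$ annihilates $[G,G]$,
the map $u\mapsto\pi(u^p)$ is $p$-semilinear, by Jacobson's formula. The $p$-map is
bijective on $T$, so there is a unique linear map $\ell:G\to T$ such that
\begin{equation}\label{eq-ell}
\pi(u^p)=\pi(u)^p+\ell(u)^p .
\end{equation}
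Clearly $\ell(\h)=0$. By \eqref{eq-Ta}, for $x\in L_\alpha$, $\alpha\ne0$, we have
$$
\ell(x)=\lambda(x)t_\alpha,\qquad (x^p)_s=\lambda(x)^pt_\alpha ,
$$
where $\lambda$ is a linear form on $\bigoplus_{\alpha\ne0}L_\alpha$.

Let $W$ be a sum of root spaces. Choose in it a basis of root vectors, and assign to
each coordinate function the root of its basis vector. Every monomial on $W$ then
has a weight in $\Gamma$. Call a polynomial map $u:W\to G$ \emph{balanced} if the
coefficient of each monomial of weight $\gamma$ lies in $L_\gamma$ when
$\gamma\ne0$, and in $\h$ when $\gamma=0$. The inclusion $W\to G$ is balanced. The
$p$-th power of a monomial has weight zero, so by Jacobson's formula $u^p$ is
balanced whenever $u$ is.

\begin{lemma}\label{lemma-5}
If $u$ is balanced and all its values are nilpotent, then $\pi(u)=0$.
\end{lemma}

\begin{proof}
Take $k$ with $p^k\ge\dim L$. Iterating \eqref{eq-ell}, we get
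$$
0=\pi(u^{p^k})=\pi(u)^{p^k}+\sum_{j=0}^{k-1}\ell(u^{p^j})^{p^{k-j}} .
$$
Fix one coordinate on $T$ relative to a basis of toral elements. Let $g$ and $f_j$
be this coordinate of $\pi(u)$ and of $\ell(u^{p^j})$, respectively. They are
polynomials on $W$, and
$$
g^{p^k}+\sum_{j=0}^{k-1}f_j^{p^{k-j}}=0 .
$$
All monomials of $g$ have weight zero, since $\pi$ annihilates the root spaces. All
monomials of $f_j$ have nonzero weight, since $\ell$ annihilates $\h$. Suppose that
some $f_j$ is nonzero, and take the largest such $j$. Extracting the $p^{k-j}$-th
root, we obtain
$$
-f_j=f_{j-1}^p+\dots+f_0^{p^j}+g^{p^j}.
$$
Every monomial on the right has weight zero, a contradiction. So all $f_j$ vanish,
and $g=0$.
\end{proof}

\begin{lemma}\label{lemma-6}
If the form of $T$ is zero, then $L\simeq\B_p$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of roots $\alpha$ with $\lambda(L_\alpha)\ne0$. The main
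step is to show that, for $\alpha\in\Sigma$ and $\gamma\notin\F_p\alpha$,
\begin{equation}\label{eq-mult}
\lambda([x,y])=\langle\alpha,\gamma\rangle\lambda(x)\lambda(y),\qquad
x\in L_\alpha,\ y\in L_\gamma .
\end{equation}

Put $\beta=\gamma-\alpha$ and $W=\sum_jL_{\alpha+j\beta}$. This is an eigenspace of
$t_\beta$ with a nonzero eigenvalue. The centralizer of $t_\beta$ in $G$ is
$C=\h+\sum_jL_{j\beta}$, and $w^p\in C$ for $w\in W$. Let $\varepsilon=\beta\circ\pi$.
Since $\ell(C)\subseteq Kt_\beta$, formula \eqref{eq-ell} gives
$\varepsilon(c^p)=\varepsilon(c)^p$ for $c\in C$, and therefore
$\varepsilon(c)=\varepsilon(c_s)$. For $w\in W$ put
$$
\chi(w)=\varepsilon(w^p)=\beta(\ell(w))^p,\qquad u(w)=w^{p^2}-\chi(w)^{p-1}w^p .
$$
The polynomial $\chi$ is the $p$-th power of a linear form, so $u$ is balanced. Also
$\chi\ne0$, because $\alpha\in\Sigma$.

Let $\chi(w)\ne0$, and put $s=(w^p)_s$. Then $\varepsilon(s)=\chi(w)$, so $s\ne0$.
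The torus generated by $s$ and $t_\beta$ has dimension at most $2$. The elements of
this torus that annihilate $w$ include $s$ and $s^p$, but not $t_\beta$. Hence $s^p$
is a multiple of $s$. Applying $\varepsilon$, we find that $s^p=\chi(w)^{p-1}s$.
This means that $u(w)$ is nilpotent. By Zariski density, $u(w)$ is nilpotent for all
$w\in W$.

By Lemma \ref{lemma-5}, $\pi(w^{p^2})=\chi(w)^{p-1}\pi(w^p)$. Expand both sides by
\eqref{eq-ell} and extract $p$-th roots in $T$. We obtain
$$
\ell(w)^p+\ell(w^p)=\beta(\ell(w))^{p-1}\ell(w).
$$
Substitute $w=x+\xi y$, where $x\in L_\alpha$, $\lambda(x)=1$, $y\in L_\gamma$,
$\xi\in K$. Since $\beta(t_\alpha)=\beta(t_\gamma)\in\F_p^*$, the right-hand side is
$(1+\xi\lambda(y))^{p-1}(t_\alpha+\xi\lambda(y)t_\gamma)$. Comparing the
coefficients of $\xi$, we get $\ell((\ad x)^{p-1}y)=\lambda(y)(t_\gamma-t_\alpha)$.
As $(\ad x)^{p-1}y\in L_{\gamma-\alpha}$, this says that
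$$
\lambda((\ad x)^{p-1}y)=\lambda(y).
$$
This holds for every $\gamma\notin\F_p\alpha$. So if $A$ is the restriction of
$\ad x$ to $\sum_jL_{\gamma+j\alpha}$, then $\lambda A^{p-1}=\lambda$ on this space.
For large $k$, $A^{p^k}$ is the scalar $\gamma(t_\alpha)=\langle\alpha,\gamma\rangle$.
Since $p^k\equiv1\pmod{p-1}$, it follows that
$\lambda A=\lambda A^{p^k}=\langle\alpha,\gamma\rangle\lambda$. The elements $x$
with $\lambda(x)=1$ span $L_\alpha$, so \eqref{eq-mult} is proved.

The algebra $\h$ is spanned by powers of elements of $H\subseteq\n$ and by $p^j$-th
powers of root vectors, $j\ge1$. So $T=\pi(\h)$ is spanned by the $t_\alpha$,
$\alpha\in\Sigma$, and $\Sigma$ contains independent elements $\alpha,\gamma$. By
\eqref{eq-mult}, $\Sigma$ is closed under sums of independent elements. Hence it
contains all $\gamma+i\alpha$, then all $i\alpha+j\gamma$ with $i\ne0$, and by
symmetry all those with $j\ne0$. Thus $\Sigma=\Gamma\setminus\{0\}$.

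By \eqref{eq-mult}, Lemma \ref{lemma-3} applies to the kernels of $\lambda$ on the
root spaces, so these kernels are zero. Therefore $L_\alpha=Ke_\alpha$ with
$\lambda(e_\alpha)=1$, for every $\alpha\ne0$. The nil algebra $H$ annihilates all
the $e_\alpha$, which generate $L$, so $H=0$. By \eqref{eq-mult},
$[e_\alpha,e_\beta]=\langle\alpha,\beta\rangle e_{\alpha+\beta}$ for independent
$\alpha,\beta$.

It remains to check that $[e_\alpha,e_\beta]=0$ for $0\ne\beta\in\F_p\alpha$. This
is clear if $\alpha+\beta=0$. Otherwise take $\delta\notin\F_p\alpha$. Then
$e_\beta$ is a multiple of $[e_\delta,e_{\beta-\delta}]$, and the Jacobi identity
gives
$$
[e_\alpha,[e_\delta,e_{\beta-\delta}]]=
\bigl(\langle\alpha,\delta\rangle+\langle\alpha,\beta-\delta\rangle\bigr)
\langle\delta,\alpha+\beta\rangle\,e_{\alpha+\beta}=0 .\qedhere
$$
\end{proof}

The next lemma deals with the remaining case, and so completes the proof of
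Proposition \ref{prop-2}.

\begin{lemma}\label{lemma-7}
If the form of every two-dimensional torus of $G$ is nonzero, then $p=2$ and $L$
contains $S$.
\end{lemma}

\begin{proof}
Let $T$ be any such torus; its form is nondegenerate by Lemma \ref{lemma-4}(iii).
Let $\alpha,\beta$ be independent roots. By Engel's theorem, some nonzero
$y\in L_\beta$ is annihilated by $\n$. For this $y$, Lemma \ref{lemma-4}(ii) becomes
\begin{equation}\label{eq-y}
\langle\alpha,\beta\rangle(x,x')(y,y')=([[y,y'],x],x') .
\end{equation}
Take also $x\ne0$ annihilated by $\n$, and choose $x',y'$ with $(x,x')=(y,y')=1$. We
get $\langle\alpha,\beta\rangle=\langle\beta,\alpha\rangle$, whence $p=2$.

With $x,x'$ arbitrary, \eqref{eq-y} now shows that $[y,y']$ acts as the scalar
$(y,y')$ on each $L_\alpha$, $\alpha\ne0,\beta$. These spaces generate $L$, so
\begin{equation}\label{eq-yy}
[y,y']=(y,y')\,t_\beta\qquad\text{for all }y'\in L_\beta .
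\end{equation}
In particular, $t_\beta\in L$ for each root $\beta$. Thus every two-dimensional
torus of $G$ lies in $L$.

Let $0\ne x\in L_\alpha$, and choose a toral $t\in T$ with $\alpha(t)=1$. Take $j$
with $2^j\ge\dim L$. For $\xi\in K$ the element
$$
(t+\xi x)^{2^j}=t+\xi x+\xi^2x^2+\dots+\xi^{2^j}x^{2^j}
$$
is semisimple, commutes with $t_\alpha$, and maps $x$ to $x$, while $t_\alpha$
annihilates $x$. Together with $t_\alpha$ it generates a two-dimensional torus, so
it lies in $L$. As $\xi$ is arbitrary, $x^2\in H\subseteq T\oplus\n$. It follows
that $\h=T\oplus\n$ and that
$$
x^2\in q(x)t_\alpha+\n ,
$$
where $q$ is a quadratic form on $L_\alpha$ with polar form $(\,\cdot\,,\cdot\,)$.
In particular, $q$ is not identically zero on any root space. If $q(x)\ne0$, then
$\ad x$ interchanges $L_\beta$ and $L_{\alpha+\beta}$ bijectively. So $\alpha+\beta$
is also a root.

We claim that, for a suitable torus, some root vector $y$ with $q(y)\ne0$ is
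annihilated by $\n$. Let $y\in L_\beta$ be as in \eqref{eq-yy}, and suppose that
$q(y)=0$. Choose $y'\in L_\beta$ with $(y,y')=1$ and a toral $t\in T$ with
$\beta(t)=1$. Put $y_1=y+t_\beta$. By \eqref{eq-yy}, $[t+y',y_1]=y_1$, while
$[t_\beta,y_1]=0$. So $t_\beta$ and $(t+y')_s$ span a two-dimensional torus $T'$,
for which $y_1$ is a root vector. Its square $y^2+t_\beta$ is not nilpotent.

Let $n$ be a nilpotent element of $G$ centralizing $T'$. It lies in the centralizer
$T+\n+L_\beta$ of $t_\beta$, which preserves $Ky+Kt_\beta$ by \eqref{eq-yy}. Being
nilpotent, $n$ maps this plane into $Kt_\beta\subseteq T'$. But $[n,y_1]$ lies in a
root space of $T'$, so $[n,y_1]=0$. The claim therefore holds for $T'$ and $y_1$.

Changing notation, let $y\in L_\beta$, $q(y)\ne0$, $[\n,y]=0$. The map
$\ad y:L_\alpha\to L_{\alpha+\beta}$ is bijective, so there is $w\in L_\alpha$ such
that $q(w)\ne0$ and $q(z)\ne0$ for $z=[w,y]$. Then
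$$
[w,z]=[w^2,y]=q(w)y,\qquad [z,[z,y]]=[z^2,y]=q(z)y .
$$
Since $\ad z$ is injective on $L_\alpha$, we conclude that $[z,y]=q(z)q(w)^{-1}w$.
Thus $w,y,z$ span a three-dimensional simple subalgebra.
\end{proof}

\begin{proof}[Proof of the theorem]
In characteristic zero every simple algebra contains $sl_2$. Let $p>0$, and let all
proper subalgebras of $L$ be solvable. It suffices to show that $L$ contains $S$. By
Engel's theorem, $\TR(L)\ge1$. Each algebra listed in (R) contains $sl_2$, so we may
assume that $\TR(L)\ge2$. The centralizer of a nonzero toral element is a proper
subalgebra, and Proposition \ref{prop-2} applies. It remains only to exclude
$L\simeq\B_p$ with $p$ odd.

The algebra $\B_p$ is the quotient of $O=K[X,Y]/(X^p-1,Y^p-1)$, with the bracket
$\{f,g\}=XY(f_Xg_Y-f_Yg_X)$, by the central ideal $K\cdot1$. The subspace
$M=(X-1)O$ is a Lie subalgebra of dimension $p^2-p$ not containing $1$. So it is
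isomorphic to a proper subalgebra of $\B_p$. The subspace $(X-1)^2O$ is an ideal of
$M$, and modulo this ideal the elements $f_i=(X-1)Y^i$, $i\in\F_p$, form a basis
with $\{f_i,f_j\}=(j-i)f_{i+j}$. This is the Witt algebra, which is perfect for odd
$p$. Hence $M$ is not solvable, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-1}]
A non-solvable subalgebra of least dimension is perfect. Its quotient by a maximal
ideal is simple and has only solvable proper subalgebras, so it is $S$. The converse
is obvious.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-2}]
Extend the ground field to its algebraic closure. Any ideal of the extended algebra
is invariant under the $2$-envelope. It is therefore a sum of root spaces, and is
defined over the original field. So the algebra remains simple. Enlarge the given
torus to a maximal one. The root spaces, being one-dimensional, do not change, and
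$H=0$. The non-solvable $2$-section given by Proposition \ref{prop-1} is a sum of at
most three root spaces. It is therefore three-dimensional and simple, and so is its
form over the original field.
\end{proof}

We close with a comment on the difference between quotients and subalgebras. In
Corollary \ref{cor-1}, $S$ need not occur as a subalgebra. Let $p=2$, let
$R=K[\epsilon]/(\epsilon^2)$, and let $P$ be the Lie algebra with $R$-basis
$e_1,e_2,e_3$ and multiplication
$$
[e_1,e_2]=(1+\epsilon)e_3,\qquad [e_2,e_3]=e_1,\qquad [e_3,e_1]=e_2 .
$$
Then $P/\epsilon P\simeq S$. A $K$-subalgebra isomorphic to $S$ would give an
isomorphism $P\simeq S\otimes R$ over $R$. The characteristic polynomial of
$\ad(\sum r_ie_i)$ on $S\otimes R$ is $X^3+(r_1+r_2+r_3)^2X$, and its coefficients
lie in $K$. But the characteristic polynomial of $\ad e_1$ on $P$ is
$X^3+(1+\epsilon)X$. So $P$ does not contain $S$.

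This example is not simple. We have not been able to decide whether every
\emph{simple} Lie algebra over an algebraically closed field of characteristic $2$
contains $S$. Proposition \ref{prop-2} and Corollary \ref{cor-2} show that this is
so for algebras with solvable toral centralizers and for algebras with a thin
decomposition.

\renewcommand{\refname}{Literature cited}
\end{document}
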